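\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Fractional clique decompositions of dense graphs]{Fractional Clique Decompositions of Dense Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for all $r\ge 3$, minimum degree at least $(1-1/(6r))n$ forces a fractional $K_r$-decomposition in an $n$-vertex graph. This implies the main theorem of Barber, K\"uhn, Lo, Montgomery and Osthus, who required minimum degree $(1-1/(10^4r^{3/2}))n$, and improves Montgomery's later bound of $(1-1/(100r))n$. The proof is an induction on $r$, and the only result it quotes is Brouwer's fixed point theorem.
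\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{(Fractional) clique decompositions}
An \emph{$F$-decomposition} of a graph $G$ is a collection of copies of $F$ in $G$ which uses every edge exactly once. In a \emph{fractional $F$-decomposition}, the copies of $F$ instead receive weights in $[0,1]$, and the copies through any given edge must have total weight~$1$. Write $\delta^*_F$ for the infimum of those $c$ such that, for all large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge cn$ has a fractional $F$-decomposition.

Much of the interest in $\delta^*_{K_r}$ stems from work of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, who showed how to pass from fractional to exact decompositions of dense graphs. For triangles, Dross~\cite{Dross} proved that $\delta^*_{K_3}\le 9/10$, and Delcourt and Postle~\cite{DP} recently showed that $\delta^*_{K_3}=3/4$ in their proof of Nash-Williams' conjecture. Zhang and Ge~\cite{ZG} proved that $\delta^*_{K_4}\le 31/33$. In the other direction, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} showed that $\delta^*_{K_r}>1-1/(r+1)$ for every $r\ge 4$.

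For general $r$, Yuster~\cite{Yuster} and Dukes~\cite{Dukes} gave upper bounds of the form $1-\Omega(r^{-10})$ and $1-\Omega(r^{-4})$ respectively. These were improved as follows.

\begin{theorem}[Barber, K\"uhn, Lo, Montgomery and Osthus~\cite{BKLMO}]\label{thm:old}
Let $r\ge 3$ and $n\ge 10^4r^3$. Every $n$-vertex graph $G$ with $\delta(G)\ge (1-1/(10^4r^{3/2}))n$ has a fractional $K_r$-decomposition.
\end{theorem}

Montgomery~\cite{Montgomery} then found the right order of magnitude, showing that minimum degree $(1-1/(100r))n$ suffices for $r\ge4$. Our purpose is to give a much simpler proof of Theorem~\ref{thm:old}. The argument needs no assumption on $n$, and it also improves Montgomery's constant.

\begin{theorem}\label{thm:main}
Let $r\ge 3$. Every $n$-vertex graph $G$ with $\delta(G)\ge (1-1/(6r))n$ has a fractional $K_r$-decomposition.
\end{theorem}

Since $6r\le 10^4r^{3/2}$, this contains Theorem~\ref{thm:old}. To our knowledge, it gives the best bound on $\delta^*_{K_r}$ for each $r\ge5$.

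Call $G$ \emph{$F$-divisible} if $e(G)$ is a multiple of $e(F)$ and each degree of $G$ is a multiple of the greatest common divisor of the degrees of $F$. Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO} proved that, if $F$ has chromatic number $\chi\ge 3$, $\eps>0$ and $n$ is sufficiently large, then every $F$-divisible $n$-vertex graph with minimum degree at least $(\max\{\delta^*_{K_\chi},1-1/(\chi+1)\}+\eps)n$ has an $F$-decomposition. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $F$ be a graph with chromatic number $\chi\ge3$ and let $\eps>0$. For all sufficiently large $n$, every $F$-divisible $n$-vertex graph $G$ with $\delta(G)\ge(1-1/(6\chi)+\eps)n$ has an $F$-decomposition.
\end{corollary}

\subsection{Proof idea and organization}
The proof of Theorem~\ref{thm:old} in~\cite{BKLMO} weights the $r$-cliques uniformly, estimates the resulting errors by inclusion--exclusion, and removes them using two kinds of gadget. Montgomery's proof~\cite{Montgomery} has three stages: a random process which selects an almost complete subgraph, a fractional decomposition of cliques with matchings removed, and a correction of the remaining errors. Delcourt, Lesgourgues and Postle~\cite{DLP} streamlined these three stages and extended them to hypergraphs; for graphs their argument gives $\delta^*_{K_r}\le 1-r^{-1-o(1)}$.

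We do not count or sample $r$-cliques, and we use no gadgets. Instead we find one well-chosen fractional \emph{triangle} decomposition and apply induction to its link at each vertex.

Several ingredients have antecedents. From~\cite{BKLMO} we take the idea of treating errors due to vertices separately from errors due to edges, together with the observation that common non-neighbourhoods are small on average (see~\eqref{eq:common}). Building one fractional decomposition on top of another is central to~\cite{Montgomery,DLP}, and induction on neighbourhoods is familiar from proofs of Tur\'an's theorem. Our triangle weights are products of vertex and edge factors, as in matrix scaling~\cite{Sinkhorn} and in Kirkwood's superposition approximation~\cite{Kirkwood}. Multiplicative weights were used for hypergraph matchings by Barvinok and Samorodnitsky~\cite{BS}, and for fractional clique decompositions of random hypergraphs by Tran~\cite{Tran}.

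Section~\ref{sec:sketch} outlines the argument. We construct the triangle decomposition in Section~\ref{sec:triangles}, explain how to use its links in Section~\ref{sec:apex}, and carry out the induction in Section~\ref{sec:proof}.

\subsection{Notation}
We fix a non-empty finite set $V$. Sums over vertices range over all of $V$ unless otherwise indicated.

A \emph{weighted graph} is a pair $(\mu,w)$, where $\mu$ is a probability distribution on $V$ and $w:V^2\to[0,1]$ is symmetric with $w(x,x)=0$ for all $x$. We allow $\mu(x)=0$. Write $w^c:=1-w$. We call $(\mu,w)$ \emph{$\gamma$-complete} if
\[
\sum_y\mu(y)w^c(x,y)\le\gamma\qquad\text{for every }x\in V.
\]
The \emph{mass} of $(\mu,w)$ is the function $(x,y)\mapsto\mu(x)\mu(y)w(x,y)$.

For $r\ge2$, a function $m:V^2\to\R_{\ge0}$ is \emph{$r$-decomposable} if $m(x,x)=0$ for all $x$ and there is a non-negative function $\omega$ on the $r$-subsets of $V$ such that
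\[
\sum_{K\colon x,y\in K}\omega(K)=m(x,y)\qquad\text{for all distinct }x,y\in V.
\]
In this case we say that $\omega$ \emph{decomposes} $m$. Any non-negative multiple of an $r$-decomposable function is $r$-decomposable.

\section{Sketch of proof}\label{sec:sketch}

Let $G$ have minimum degree $(1-\gamma)n$, and suppose that $t$ is a fractional triangle decomposition of $G$. The \emph{link} of a vertex $z$ gives each pair $xy$ the weight $t(x,y,z)$. If we can decompose the link of every $z$ into $(r-1)$-cliques, then adding $z$ to these cliques puts weight exactly $r/(r-2)$ over every edge of $G$. So we look for a $t$ whose links are, up to scaling, $(\gamma+O(\gamma^2))$-complete weighted graphs. Each step of the induction then reduces $1/\gamma$ by only a constant, and we can afford $\gamma=\Omega(1/r)$.

Giving all triangles the same weight puts weight over an edge $xy$ in proportion to its codegree. Write $d(x)$ for the degree, $d(x,y)$ for the codegree and $s(x,y)$ for the number of common non-neighbours, each divided by $n$. Then
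\[
d(x,y)=d(x)d(y)-(1-d(x))(1-d(y))+s(x,y).
\]
To cancel the main term $d(x)d(y)$, we divide the weight of each vertex $x$ by $d(x)$. The remaining factor $\rho(x,y):=d(x,y)/(d(x)d(y))$ is always at least $1-O(\gamma^2)$, and its average over $y$ is at most $1+O(\gamma^2)$. To cancel it, we divide the weight of each edge $xy$ by $\rho(x,y)$. After rescaling, these two changes increase $\gamma$ by only $O(\gamma^2)$. They also alter the degrees and codegrees from which they were computed, so we obtain the final weights as a fixed point.

\section{Weighting the triangles}\label{sec:triangles}

Brouwer's fixed point theorem~\cite{Brouwer} states that every continuous map from a non-empty compact convex subset of a Euclidean space to itself has a fixed point. We use it to find a triangle decomposition of product form.

\begin{lemma}\label{lem:triangles}
Let $0<\gamma<1/4$ and let $(\mu,w)$ be a $(\gamma-4\gamma^2)$-complete weighted graph. Then there exist a $(\gamma-\gamma^2)$-complete weighted graph $(\nu,f)$ and a constant $c>0$ such that, for all $x,y\in V$,
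\begin{equation}\label{eq:product}
\mu(x)\mu(y)w(x,y)=c\sum_z\nu(x)\nu(y)\nu(z)f(x,y)f(x,z)f(y,z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\BB$ be the set of weighted graphs $(\nu,f)$ such that, for every $x\in V$,
\begin{enumerate}[label=\rm(B\arabic*)]
\item $\nu(x)\le(1+\gamma)\mu(x)$, and\label{B1}
\item $\sum_y\mu(y)f^c(x,y)\le\gamma-2\gamma^2$.\label{B2}
\end{enumerate}
As $\mu$ is fixed, these constraints are linear in $(\nu,f)$. So $\BB$ is compact and convex, and it contains $(\mu,w)$.

Given $(\nu,f)\in\BB$, let
\begin{gather*}
d(x):=\sum_z\nu(z)f(x,z),\qquad d(x,y):=\sum_z\nu(z)f(x,z)f(y,z),\\
s(x,y):=\sum_z\nu(z)f^c(x,z)f^c(y,z).
\end{gather*}
By \ref{B1} and \ref{B2},
\begin{equation}\label{eq:complete}
1-d(x)=\sum_z\nu(z)f^c(x,z)\le(1+\gamma)(\gamma-2\gamma^2)\le\gamma-\gamma^2.
\end{equation}
Thus every member of $\BB$ is $(\gamma-\gamma^2)$-complete. Since $(1+\gamma)(1-\gamma+\gamma^2)\ge1$, it also follows that
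\begin{equation}\label{eq:degree}
1\le 1/d(x)\le1+\gamma.
\end{equation}
Moreover, \ref{B2} and \eqref{eq:complete} give
\begin{equation}\label{eq:common}
\sum_y\mu(y)s(x,y)=\sum_z\nu(z)f^c(x,z)\sum_y\mu(y)f^c(z,y)\le(\gamma-\gamma^2)^2.
\end{equation}
As $d(x,y)=d(x)+d(y)-1+s(x,y)$, we have
\[
\rho(x,y):=\frac{d(x,y)}{d(x)d(y)}=1-\Big(\frac1{d(x)}-1\Big)\Big(\frac1{d(y)}-1\Big)+\frac{s(x,y)}{d(x)d(y)}.
\]
Hence, by \eqref{eq:degree} and \eqref{eq:common},
\begin{gather}
\rho(x,y)\ge1-\gamma^2,\label{eq:lower}\\
\sum_y\mu(y)\rho(x,y)\le1+(1+\gamma)^2(\gamma-\gamma^2)^2\le1+\gamma^2.\label{eq:upper}
\end{gather}

Now let $Z:=\sum_x\mu(x)/d(x)$, and define
\[
\nu'(x):=\frac{\mu(x)}{Zd(x)},\qquad f'(x,y):=\frac{1-\gamma^2}{\rho(x,y)}\,w(x,y).
\]
We claim that $(\nu',f')\in\BB$. The function $\nu'$ is a probability distribution, $f'$ is symmetric, and $0\le f'\le w$ by \eqref{eq:lower}. So $(\nu',f')$ is a weighted graph. By \eqref{eq:degree} we have $Z\ge1$ and $\nu'(x)\le(1+\gamma)\mu(x)$, which is \ref{B1}. For \ref{B2}, the inequality $1/\rho\ge2-\rho$ and \eqref{eq:upper} show that $\sum_y\mu(y)/\rho(x,y)\ge1-\gamma^2$. Since $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$, we obtain
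\begin{align*}
\sum_y\mu(y)(1-f'(x,y))&\le\sum_y\mu(y)w^c(x,y)+\sum_y\mu(y)\Big(1-\frac{1-\gamma^2}{\rho(x,y)}\Big)\\
&\le\gamma-4\gamma^2+1-(1-\gamma^2)^2\le\gamma-2\gamma^2.
\end{align*}
This proves the claim.

All the denominators above are positive on $\BB$, so the map $(\nu,f)\mapsto(\nu',f')$ is continuous. By Brouwer's theorem it has a fixed point $(\nu,f)\in\BB$. At this point $\mu(x)=Z\nu(x)d(x)$ and $w(x,y)=f(x,y)\rho(x,y)/(1-\gamma^2)$, and therefore
\[
\mu(x)\mu(y)w(x,y)=\frac{Z^2}{1-\gamma^2}\,\nu(x)\nu(y)f(x,y)d(x,y).
\]
This is \eqref{eq:product} with $c:=Z^2/(1-\gamma^2)$.
\end{proof}

\section{Adding a vertex to each clique}\label{sec:apex}

The next lemma assembles decompositions of the links. The symmetry of $t$ ensures that the edges at the added vertex receive weight in the correct proportions.

\begin{lemma}\label{lem:apex}
Let $r\ge3$, and let $t:V^3\to\R_{\ge0}$ be symmetric in its three arguments. Suppose that $(x,y)\mapsto t(x,y,z)$ is $(r-1)$-decomposable for every $z\in V$. Then $m(x,y):=\sum_zt(x,y,z)$ is $r$-decomposable.
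\end{lemma}

\begin{proof}
For each $z$, let $\omega_z$ be a function on $(r-1)$-sets which decomposes $t(\cdot,\cdot,z)$. We have $t(x,x,z)=0$ for all $x$ and $z$, so $m(x,x)=0$ and, by symmetry, $t$ vanishes whenever two of its arguments agree. In particular, if $z\in L$ then $\omega_z(L)=0$, because $\omega_z(L)\le t(z,y,z)$ for any $y\in L\setminus\{z\}$.

For each $r$-set $K$, let $\omega(K):=\sum_{z\in K}\omega_z(K\setminus\{z\})$. Then, for distinct $x,y\in V$,
\[
\sum_{K\colon x,y\in K}\omega(K)=\sum_{z\ne x,y}\ \sum_{L\colon x,y\in L}\omega_z(L)+\sum_{L\colon y\in L}\omega_x(L)+\sum_{L\colon x\in L}\omega_y(L).
\]
The first term on the right equals $\sum_{z\ne x,y}t(x,y,z)=m(x,y)$. An $(r-1)$-set containing $y$ has $r-2$ other vertices, so the second term equals
\[
\frac1{r-2}\sum_{u\ne y}\ \sum_{L\colon y,u\in L}\omega_x(L)=\frac1{r-2}\sum_{u\ne y}t(y,u,x)=\frac{m(x,y)}{r-2}.
\]
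The same holds for the third term. The total is $\frac r{r-2}m(x,y)$, so $\frac{r-2}r\omega$ decomposes $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the weighted form of the theorem.

\begin{theorem}\label{thm:weighted}
For every $r\ge2$, the mass of any $1/(6r)$-complete weighted graph $(\mu,w)$ is $r$-decomposable.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=2$, take $\omega(\{x,y\}):=\mu(x)\mu(y)w(x,y)$.

Let $r\ge3$ and $\gamma:=1/(6(r-1))$. Then $4\gamma\le1/r$, so $\gamma-4\gamma^2\ge\gamma(1-1/r)=1/(6r)$. Take $(\nu,f)$ and $c$ from Lemma~\ref{lem:triangles}, and let
\[
t(x,y,z):=c\,\nu(x)\nu(y)\nu(z)f(x,y)f(x,z)f(y,z).
\]
Then $t$ is symmetric, and $\sum_zt(\cdot,\cdot,z)$ is the mass of $(\mu,w)$.

Fix $z\in V$. Since $(\nu,f)$ is $(\gamma-\gamma^2)$-complete, we have $d(z):=\sum_x\nu(x)f(x,z)\ge1-\gamma$. So $\nu_z(x):=\nu(x)f(x,z)/d(z)$ defines a probability distribution, and for every $x\in V$,
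\[
\sum_y\nu_z(y)f^c(x,y)\le\frac1{1-\gamma}\sum_y\nu(y)f^c(x,y)\le\frac{\gamma-\gamma^2}{1-\gamma}=\gamma.
\]
Thus $(\nu_z,f)$ is $\gamma$-complete, and by induction its mass is $(r-1)$-decomposable. As
\[
t(x,y,z)=c\,\nu(z)d(z)^2\cdot\nu_z(x)\nu_z(y)f(x,y),
\]
the function $t(\cdot,\cdot,z)$ is a non-negative multiple of this mass. Lemma~\ref{lem:apex} now completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the uniform distribution on $V:=V(G)$ and let $w$ be the adjacency matrix of $G$. The minimum degree condition says that $(\mu,w)$ is $1/(6r)$-complete. Its mass is $w/n^2$, so by Theorem~\ref{thm:weighted} some non-negative function $\omega$ on $r$-sets decomposes $w$. Any $r$-set containing two non-adjacent vertices has weight $0$, so $\omega$ is supported on the $r$-cliques of $G$. The cliques through each edge have total weight $1$, which also shows that no weight exceeds~$1$. Hence $\omega$ is a fractional $K_r$-decomposition of $G$.
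\end{proof}

Finally, we note that the same induction works with $\gamma_r$ in place of $1/(6r)$, where $\gamma_2:=1/8$ and $\gamma_r:=\gamma_{r-1}-4\gamma_{r-1}^2$. Here $1/\gamma_r-1/\gamma_{r-1}=4/(1-4\gamma_{r-1})\ge 4$, so $\gamma_r\to0$ and these differences tend to $4$. Therefore $\delta^*_{K_r}\le1-1/((4+o(1))r)$ as $r\to\infty$.

\end{document}
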